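\documentclass[11pt]{article}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture}{Conjecture}

\def\ucr{{\text{\rm cr}}}
\def\EE#1{{E_{{\leq}{\leq}#1}}}
\def\EEE#1{{E_{{\leq}{\leq}{\leq}#1}}}

\begin{document}

\title{One-sided shellings and cumulated $k$-edges\\ in drawings of $K_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\'Abrego, Aichholzer, Fern\'andez-Merchant, Ramos, and Salazar proved the Harary--Hill bound for shellable drawings of $K_n$ by bounding their cumulated numbers of $k$-edges. The crossing bound is now known for all drawings, but the stronger bounds on $k$-edges are not. Balko, Fulek, and Kyn\v{c}l conjectured that every good drawing of $K_n$ has at least $3\binom{k+4}{4}$ ${\leq}{\leq}{\leq}k$-edges with respect to every region, for all $k\leq (n-3)/2$. We prove this inequality whenever $k-1$ vertices can be deleted one at a time so that each lies on the boundary of the reference region when its turn comes. Shellability and its known generalizations need further sequences of vertices besides this one. If such a sequence exists only after $d$ edges are erased, the bound drops by at most $3d\binom{k+2}{2}$. For arbitrary good drawings, we obtain the case $k=1$ for every region, and the case $k=\lfloor n/2\rfloor-2$ for every region with a vertex on its boundary. The full conjecture remains open.
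\end{abstract}

\section{Introduction}\label{sec:introduction}

Hill's drawings of the complete graph $K_n$, described in~\cite{HH}, have
\[
Z(n):=\frac14\left\lfloor\frac n2\right\rfloor\left\lfloor\frac{n-1}2\right\rfloor\left\lfloor\frac{n-2}2\right\rfloor\left\lfloor\frac{n-3}2\right\rfloor
\]
crossings. For six decades it was an open question whether any drawing has fewer. The first proofs that this is impossible within large classes of topological drawings came from counting $k$-edges~\cite{2page,shellable,BFK}. In particular, \'Abrego, Aichholzer, Fern\'andez-Merchant, Ramos, and Salazar~\cite{shellable} showed that an $s$-shellable drawing with $s\geq n/2$ has at least $Z(n)$ crossings. Their method was later extended to bishellable~\cite{bishellable}, seq-shellable~\cite{seq}, and semi-pair-shellable~\cite{semipair} drawings.

In 2026, OpenAI~\cite{openai} proved by a polynomial argument that every drawing of $K_n$ has at least $Z(n)$ crossings; see also Balko's exposition~\cite{balko}. That theorem has been extended to rotation systems~\cite{salazar} and to the independent odd crossing number~\cite{SS}. However, the shelling arguments prove more than a bound on crossings. They give one inequality for each $k$, and the crossing bound is equivalent to just one of these, or to the sum of two. This paper is about the whole family of inequalities.

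A drawing is {\em good} if any two edges have at most one point in common, which is a shared endvertex or a proper crossing. We assume that edges are simple polygonal arcs and that no three edges pass through one crossing. The {\em regions} of a drawing are the components of its complement in the plane.

Fix a good drawing $D$ of $K_n$ and a {\em reference region} $R$ of $D$. Any three vertices $a,b,c$ span a simple closed curve. We say that $c$ is on the {\em left} of the directed edge $ab$ if the side of this curve that does not contain $R$ lies to the left of $ab$. Otherwise $c$ is on the {\em right} of $ab$. An edge is a {\em $j$-edge} if the smaller of its two sides has exactly $j$ vertices. Write $E_j(D)$ for the number of $j$-edges, and put
\[
\EE{k}(D):=\sum_{j=0}^k(k+1-j)E_j(D),\qquad
\EEE{k}(D):=\sum_{j=0}^k\binom{k+2-j}{2}E_j(D),
\]
\[
\Delta_k(D):=\EEE{k}(D)-3\binom{k+4}{4}.
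\]
These numbers depend on $R$. For $n\geq5$ and every $R$, the number $\ucr(D)$ of crossings of $D$ satisfies
\begin{equation}\label{e:crossings}
\ucr(D)-Z(n)=
\begin{cases}
2\Delta_{(n-5)/2}(D)&\text{if $n$ is odd,}\\
\Delta_{n/2-2}(D)+\Delta_{n/2-3}(D)&\text{if $n$ is even.}
\end{cases}
\end{equation}
This identity is from~\cite{2page,BFK}; see \cite[Sections 2 and 5]{semipair} for the present form.

What is proved in~\cite{shellable} is that $\EE{k}(D)\geq3\binom{k+3}{3}$ when $R$ witnesses the shellability of $D$. Summing over $k$ gives $\Delta_k(D)\geq0$. The first inequality fails for some regions, but the second is believed to hold always.

\begin{conjecture}[Balko, Fulek, and Kyn\v{c}l~\cite{BFK}]
For every good drawing $D$ of $K_n$, every reference region, and every $0\leq k\leq(n-3)/2$, we have $\EEE{k}(D)\geq3\binom{k+4}{4}$.
\end{conjecture}

The case $k=0$ is easy~\cite{BFK}. For odd $n$, the case $k=(n-5)/2$ is the theorem of~\cite{openai}. The most general result that we know of in the literature for a range of values of $k$ is due to Mutzel and Oettershagen~\cite{seq,semipair}. It covers all $k\leq\lfloor n/2\rfloor-2$ when $R$ witnesses seq-shellability.

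Call a sequence $v_1,\ldots,v_s$ of distinct vertices a {\em one-sided shelling} of a drawing {\em from $R$} if, for each $i$, after the deletion of $v_1,\ldots,v_{i-1}$ the vertex $v_i$ lies on the boundary of the region that contains $R$. The earlier notions ask for such a sequence and for more. An $s$-shelling can be peeled from both of its ends. A bishellable drawing has two compatible sequences. A seq-shellable drawing has a main sequence and an auxiliary sequence for each of its terms. In each case the boundary of $R$ must contain at least two vertices.

Our main result, proved in Section~\ref{sec:main}, is that one sequence is enough, and that the bound degrades gradually when the sequence is obstructed.

\begin{theorem}\label{th:main}
Let $D$ be a good drawing of $K_n$ with reference region $R$, and let $1\leq k\leq(n-3)/2$. If $D$ has a one-sided shelling of length $k-1$ from $R$, then
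\[
\EEE{k}(D)\geq3\binom{k+4}{4}.
\]
More generally, if erasing $d$ edges of $D$ leaves a drawing with a one-sided shelling of length $k-1$ from $R$, then
\[
\EEE{k}(D)\geq3\binom{k+4}{4}-3d\binom{k+2}{2}.
\]
\end{theorem}

The first bound is attained for all $k\leq\lfloor n/2\rfloor-2$. Under our hypothesis the bound on $\EE{k}$ from~\cite{shellable,bishellable,seq} is false (see Section~\ref{sec:cr}), so Theorem~\ref{th:main} cannot be obtained by summing it. We use a dimension count instead. It is in the spirit of the algebraic bounds on weak saturation by Frankl~\cite{frankl} and Kalai~\cite{kalai}. As in~\cite{openai}, we label the vertices by real numbers and evaluate polynomials at the labels, but the proof of Theorem~\ref{th:main} uses no result of that paper.

The proof also gives statements with no shelling hypothesis.

\begin{theorem}\label{th:all}
Let $D$ be any good drawing of $K_n$, $n\geq5$, with reference region $R$.
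\begin{enumerate}
\item[(a)] $\Delta_1(D)\geq0$.
\item[(b)] If a vertex $v$ lies on the boundary of $R$, then $\Delta_k(D)\geq\Delta_{k-1}(D-v)$ for all $1\leq k\leq(n-3)/2$.
\item[(c)] If a vertex $v$ lies on the boundary of $R$ and $n$ is even, then
\[
\Delta_{n/2-2}(D)\ \geq\ \tfrac12\bigl(\ucr(D-v)-Z(n-1)\bigr)\ \geq\ 0 .
\]
Consequently $\ucr(D)\geq Z(n)+\Delta_{n/2-3}(D)+\tfrac12\bigl(\ucr(D-v)-Z(n-1)\bigr)$.
\end{enumerate}
\end{theorem}

The estimate behind part (b) was proved in~\cite{semipair} for $k=\lfloor n/2\rfloor-2$, under the additional assumption that $v$ has a so-called pair-sequence. The last inequality in the display of part (c) is the only place where we use the theorem of~\cite{openai}.

In Section~\ref{sec:classes} we find one-sided shellings in 2-page, cylindrical, and $x$-bounded drawings, and in drawings with a large uncrossed tree. Section~\ref{sec:cr} discusses sharpness and what is left open.

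\section{$k$-edges under vertex deletion and proof of Theorem~\ref{th:main}}\label{sec:main}

Throughout this section $D$ is a good drawing of $K_n$ with reference region $R$. For a subdrawing $G$ of $D$, let $R_G$ be the region of $G$ that contains $R$. We always use $R_G$ as the reference region of $G$, so deleting vertices does not change the side on which any remaining vertex lies.

It is convenient to count directed edges. Let $\lambda(e)$ be the number of vertices on the left of the directed edge $e$ in $D$. With the convention that $\binom m2=0$ for $m<2$, define
\[
T_k(D):=\sum_{e}\binom{k+2-\lambda(e)}{2},
\]
where the sum runs over all $n(n-1)$ directed edges. Since $\lambda(ab)+\lambda(ba)=n-2$, at most one direction of each edge contributes when $k\leq(n-3)/2$. In that range $T_k(D)=\EEE{k}(D)$.

\subsection{Edges on the boundary of the reference region}

A directed edge $ab$ of a subdrawing $G$ is {\em exposed in $G$} if $R_G$ touches it from the left at some point that is neither a vertex nor a crossing of $G$.

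\begin{lemma}\label{lem:exposed}
Let $ab$ be exposed in $G$. If the edges $ac$ and $bc$ both belong to $G$, then $c$ is on the right of $ab$.
\end{lemma}

\begin{proof}
The closed curve $abc$ is contained in $G$, so $R_G$ lies on one side of it. That side contains $R$, and it lies to the left of $ab$ because $ab$ is exposed. Hence the side not containing $R$ lies to the right of $ab$.
\end{proof}

For directed edges $e$ and $f$ with different underlying edges, write $e\to f$ if $f$ crosses $e$ from right to left, or if the head of $e$ is the tail of $f$. Two edges of a good drawing have at most one common point. Therefore $e\to f$ and $f\to e$ never hold together.

\begin{lemma}\label{lem:cycle}
If $n\geq3$, then the directed edges $e$ with $\lambda(e)=0$ include a cycle $e_1\to e_2\to\cdots\to e_h\to e_1$ with $h\geq3$. In particular, $T_0(D)\geq3$.
\end{lemma}

\begin{proof}
Walk around the boundary of $R$, keeping $R$ on the left, and direct each edge as it is traversed. These directed edges are exposed in $D$, so they have $\lambda=0$ by Lemma~\ref{lem:exposed}. At a crossing, the walk turns left onto the other edge. At a vertex, it leaves along a different edge, since all degrees are at least two. In both cases it passes from some $e$ to some $f$ with $e\to f$. Thus we get a closed walk for the relation $\to$. It contains a cycle, and this cycle has length at least three.
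\end{proof}

\begin{proposition}\label{pro:base}
If $n\geq4$, then $T_1(D)\geq15$.
\end{proposition}

\begin{proof}
Let $N$ be the set of directed edges with $\lambda=0$. No edge occurs in $N$ with both directions. For a vertex $v$, let $z(v)$ be the number of members of $N$ incident with $v$. Let $c(v)$ be the number of directed edges that have $v$, and no other vertex, on their left. Then
\[
T_1(D)=3|N|+\sum_v c(v).
\]
The directed edges with nothing on their left in $D-v$ are the members of $N$ not incident with $v$, together with the edges counted by $c(v)$. We have $|N|\geq3$ by Lemma~\ref{lem:cycle}, and there is nothing to prove if $|N|\geq5$.

Suppose that $|N|=3$. Lemma~\ref{lem:cycle} applied to $D-v$ gives $3-z(v)+c(v)\geq3$. Hence $\sum_v c(v)\geq\sum_v z(v)=6$, as required.

Suppose that $|N|=4$. If $e\in N$ has an endvertex $v$ with $c(v)=0$, then Lemma~\ref{lem:cycle} applied to $D-v$ shows that the other three members of $N$ form a cycle under $\to$. A tournament on four points has at most two cyclic triangles, so this happens for at most two members $e$ of $N$. Thus two members of $N$ have $c\geq1$ at both of their endvertices. Two edges have at least three endvertices in total, so $\sum_v c(v)\geq3$.
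\end{proof}

\subsection{Bounding the effect of deleting a vertex}

Fix a vertex $v$ and an integer $k\geq1$. Consider the following three disjoint classes of directed edges:
\begin{itemize}
\item $\mathcal A$, the edges with tail $v$;
\item $\mathcal B$, the edges with head $v$;
\item $\mathcal C$, the edges not incident with $v$ that have $v$ on their right.
\end{itemize}
Give them the weights
\[
w(e):=
\begin{cases}
\binom{k+2-\lambda(e)}{2}&\text{if }e\in\mathcal A\cup\mathcal B,\\[2pt]
\max(k+1-\lambda(e),0)&\text{if }e\in\mathcal C,
\end{cases}
\]
and let $w(\mathcal A)$, $w(\mathcal B)$, $w(\mathcal C)$ be the total weights of the classes.

An edge with $v$ on its left contributes the same amount to $T_k(D)$ and to $T_{k-1}(D-v)$. An edge $e\in\mathcal C$ contributes $\binom{k+2-\lambda(e)}{2}$ to the first and $\binom{k+1-\lambda(e)}{2}$ to the second, and the difference is $w(e)$. Hence
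\begin{equation}\label{e:recursion}
T_k(D)=T_{k-1}(D-v)+w(\mathcal A)+w(\mathcal B)+w(\mathcal C).
\end{equation}
This is the recursion of~\cite{semipair}, a cumulated form of the one in~\cite{2page,shellable}. The class $\mathcal C$ plays the role of the invariant edges of those papers, where it is the additional vertex sequences that provide a lower bound on $w(\mathcal C)$. The next proposition does without them.

\begin{proposition}\label{pro:delete}
Let $n\geq k+3$. Let $X$ be a set of edges of $D$, of which $q$ are incident with $v$ and $p$ are not. Suppose that, once the edges of $X$ are erased, $v$ lies on the boundary of the region that contains $R$. Then each of $w(\mathcal A)$, $w(\mathcal B)$, and $w(\mathcal C)$ is at least
\[
\binom{k+3}{3}-(k+1)\,p-\binom{k+2}{2}\,q.
\]
\end{proposition}

\begin{proof}
Let $W$ be the set of vertices other than $v$, and identify its elements with distinct real numbers. Let $U$ be the space of real symmetric polynomials $P(x,y,z)$ of degree at most $k$ in each variable. Its dimension is $\binom{k+3}{3}$. To each edge $e$, regardless of its direction, we attach a linear map $\rho_e$ on $U$:
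\[
\rho_{ab}(P):=P(a,b,z),\qquad \rho_{va}(P):=P(a,y,z)\qquad(a,b\in W).
\]
A map of the first kind has rank at most $k+1$. A map of the second kind takes values in the symmetric polynomials in $y,z$ of degree at most $k$ in each variable, so it has rank at most $\binom{k+2}{2}$. Let $U_0$ be the intersection of the kernels of the maps $\rho_e$ with $e\in X$. It suffices to show that each class has weight at least $\dim U_0$.

For a nonzero subspace $L$ of $U_0$, let $G(L)$ be the subdrawing formed by the edges $e$ with $\rho_e(L)\neq0$ and their endvertices. It has the following properties.
\begin{enumerate}
\item[(i)] No edge of $X$ belongs to $G(L)$.
\item[(ii)] If $a,b\in W$ and $ab$ belongs to $G(L)$, then so do $va$ and $vb$.
\item[(iii)] Some edge not incident with $v$ belongs to $G(L)$.
\end{enumerate}
The first two are immediate. For (iii), take $0\neq P\in L$ and recall that $|W|\geq k+2$. At most $k$ numbers $a$ satisfy $P(a,y,z)\equiv0$, so we can choose $a\in W$ for which this fails. Likewise at most $k$ numbers $b$ satisfy $P(a,b,z)\equiv0$, so we can choose $b\in W\setminus\{a\}$ with $\rho_{ab}(P)\neq0$.

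\medskip\noindent{\bf Claim 1.} {\em Each of the three classes contains an edge that is exposed in $G(L)$.}

\smallskip
Write $G=G(L)$. By (ii) and (iii), $v$ has degree at least two in $G$. By (i) and the hypothesis, $v$ lies on the boundary of $R_G$. The edges of $G$ cut a small disk around $v$ into sectors, and one of these sectors lies in $R_G$. Of the two edges that bound this sector, one is exposed when directed away from $v$, and the other is exposed when directed towards $v$. This settles $\mathcal A$ and $\mathcal B$.

The edges of $G$ at $v$ do not cross one another. They form a plane star, whose complement is connected. By (iii), there is a polygonal path in this complement from $R$ to an edge of $G$, and we may take it to avoid all vertices and crossings. The first point of $G$ on this path lies on an edge $ab$ with $a,b\in W$. With a suitable direction, this edge is exposed in $G$. By (ii) and Lemma~\ref{lem:exposed}, $v$ is on its right. Hence it belongs to $\mathcal C$.

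\medskip\noindent{\bf Claim 2.} {\em If $e\in\mathcal A\cup\mathcal B\cup\mathcal C$ is exposed in $G(L)$, then $\dim\rho_e(L)\leq w(e)$.}

\smallskip
Let $P\in L$, and let $c$ be any vertex on the left of $e$. Note that $c\in W$.

Suppose first that $e=ab\in\mathcal C$. By Lemma~\ref{lem:exposed}, one of the edges $ac$, $bc$ is missing from $G(L)$. So $P(a,c,z)\equiv0$ or $P(b,c,z)\equiv0$. In both cases $P(a,b,c)=0$ by symmetry. Thus $\rho_e(P)$ is a polynomial of degree at most $k$ with $\lambda(e)$ prescribed roots. Such polynomials form a space of dimension $w(e)$.

Suppose now that $e$ joins $v$ and $a$, in either direction. By Lemma~\ref{lem:exposed}, one of the edges $ac$, $vc$ is missing from $G(L)$. By (ii), $ac$ is missing in both cases, so $P(a,c,z)\equiv0$. Hence the symmetric polynomial $\rho_e(P)=P(a,y,z)$ is divisible by $(y-c)(z-c)$. It is therefore the product of these factors, over all $\lambda(e)$ choices of $c$, and a symmetric polynomial of degree at most $k-\lambda(e)$ in each variable. Such polynomials form a space of dimension $w(e)$. This proves Claim~2.

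\medskip
Now fix one of the three classes, and put $L_0:=U_0$. As long as $L_i\neq0$, use Claim~1 to choose an edge $e_i$ of the class that is exposed in $G(L_i)$, and put $L_{i+1}:=L_i\cap\ker\rho_{e_i}$. Since $e_i$ belongs to $G(L_i)$, Claim~2 gives
\[
1\leq\dim L_i-\dim L_{i+1}\leq w(e_i).
\]
So the process ends with the zero space. The chosen edges are distinct, because $e_i$ does not belong to $G(L_j)$ for any $j>i$. Summing over $i$ shows that the weight of the class is at least $\dim U_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

It is enough to prove the second statement. Let $X$ be the set of the $d$ erased edges, and let $v_1,\ldots,v_{k-1}$ be the one-sided shelling. For $1\leq\ell\leq k$, let $D_\ell$ be obtained from $D$ by deleting $v_1,\ldots,v_{k-\ell}$. Thus $D_k=D$, and $D_\ell$ is a good drawing of a complete graph on $n-k+\ell\geq\ell+4$ vertices.

For $2\leq\ell\leq k$, the drawing $D_{\ell-1}$ arises from $D_\ell$ by deleting $v_{k-\ell+1}$. Among the edges of $X$ present in $D_\ell$, let $q_\ell$ be the number incident with this vertex, and let $p_\ell$ be the number of the others. By (\ref{e:recursion}) and Proposition~\ref{pro:delete},
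\[
T_\ell(D_\ell)\geq T_{\ell-1}(D_{\ell-1})+3\binom{\ell+3}{3}-3\left((\ell+1)\,p_\ell+\binom{\ell+2}{2}\,q_\ell\right).
\]
Proposition~\ref{pro:base} gives $T_1(D_1)\geq15=3\binom33+3\binom43$. Since $\sum_{\ell=0}^k\binom{\ell+3}{3}=\binom{k+4}{4}$, adding these inequalities yields
\[
T_k(D)\geq3\binom{k+4}{4}-3\sum_{\ell=2}^k\left((\ell+1)\,p_\ell+\binom{\ell+2}{2}\,q_\ell\right).
\]
Consider the contribution of a single edge of $X$ to the last sum, as $\ell$ decreases from $k$. It contributes $\ell+1$ at each step that it survives. If it is removed at step $\ell$, it contributes $\binom{\ell+2}{2}=\sum_{j=0}^{\ell}(j+1)$ at that step and nothing afterwards. Its total contribution is therefore at most $\sum_{j=0}^k(j+1)=\binom{k+2}{2}$. As $T_k(D)=\EEE{k}(D)$, the theorem follows.\hfill$\Box$

\subsection{Proof of Theorem~\ref{th:all}}

Part (a) is Proposition~\ref{pro:base}. For part (b), apply Proposition~\ref{pro:delete} with $X=\emptyset$. By (\ref{e:recursion}),
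\[
\EEE{k}(D)\geq\EEE{k-1}(D-v)+3\binom{k+3}{3},
\]
and this is the claim, because $\binom{k+4}{4}=\binom{k+3}{4}+\binom{k+3}{3}$.

For part (c), take $k=n/2-2$ in part (b). The drawing $D-v$ has an odd number $n-1\geq5$ of vertices, so (\ref{e:crossings}) gives
\[
2\Delta_{n/2-3}(D-v)=\ucr(D-v)-Z(n-1).
\]
The right-hand side is nonnegative by~\cite{openai}. The bound on $\ucr(D)$ now follows from the even case of (\ref{e:crossings}).\hfill$\Box$

\section{Verifying the conjecture for 2-page, cylindrical,\\ and $x$-bounded drawings}\label{sec:classes}

A {\em link} of a drawing $D$ is either an uncrossed edge, or an arc that joins two vertices and is otherwise disjoint from $D$. Links are an easy source of one-sided shellings.

\begin{lemma}\label{lem:links}
Let $S$ be a set of $s$ vertices that induces a connected graph under links. If some vertex of $S$ lies on the boundary of $R$, then $D$ has a one-sided shelling of length $s$ from $R$.
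\end{lemma}

\begin{proof}
Order $S$ as $v_1,\ldots,v_s$ so that $v_1$ lies on the boundary of $R$ and each later $v_i$ is linked to some $v_j$ with $j<i$. Suppose that $v_1,\ldots,v_{i-1}$ is a one-sided shelling, and let $G$ be the drawing that remains after its deletion. When $v_j$ was deleted, a small disk around it became part of the region containing $R$. So the point $v_j$ lies in $R_G$. The link from $v_j$ to $v_i$ meets $G$ only at $v_i$. Hence $v_i$ lies on the boundary of $R_G$.
\end{proof}

We recall the classes studied in~\cite{shellable}. In a {\em 2-page} drawing, the vertices lie on a line that the edges meet only at their ends. In a {\em cylindrical} drawing, the same holds for a pair of concentric circles. In an {\em $x$-bounded} drawing, the vertices have distinct $x$-coordinates and each edge stays in the vertical strip determined by its ends. Monotone drawings are $x$-bounded.

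\begin{theorem}\label{th:classes}
Let $D$ be a good drawing of $K_n$, $n\geq5$, with reference region $R$. Then $\EEE{k}(D)\geq3\binom{k+4}{4}$ for all $0\leq k\leq(n-3)/2$ in each of the following cases.
\begin{enumerate}
\item[(a)] $D$ is a 2-page drawing, and some vertex lies on the boundary of $R$.
\item[(b)] $D$ is cylindrical, and the boundary of $R$ contains a vertex of a circle that carries at least $(n-5)/2$ vertices.
\item[(c)] $D$ is $x$-bounded, and its leftmost or rightmost vertex lies on the boundary of $R$.
\item[(d)] The uncrossed edges of $D$ contain a tree with at least $(n-5)/2$ vertices, one of which lies on the boundary of $R$.
\end{enumerate}
\end{theorem}

\begin{proof}
The case $k=0$ is Lemma~\ref{lem:cycle}. By Theorem~\ref{th:main}, it remains to find a one-sided shelling of length at least $(n-5)/2$. In (a) and (b), the pieces of the line or circle between consecutive vertices are links, so Lemma~\ref{lem:links} applies. In (d) it applies directly.

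In (c), we may assume that the leftmost vertex lies on the boundary of $R$. Delete the vertices from left to right. After the first deletion, the position of the deleted vertex lies both in the region containing $R$ and in the unbounded region, so these regions coincide. From then on, the leftmost remaining vertex always lies on the boundary of the unbounded region.
\end{proof}

Many of these regions are out of reach of the earlier results. For example, draw $K_n$ with straight edges on a convex $n$-gon, $n\geq5$, and take the region at a vertex $v$ between two consecutive diagonals. The edge joining the two neighbors of $v$ on the polygon cuts this region off from all other vertices. So it cannot witness shellability, bishellability, or seq-shellability, but it is covered by case (d).

The second part of Theorem~\ref{th:main} also reaches regions with no vertex on their boundary.

\begin{corollary}\label{cor:near}
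Let $R_0$ be a region as in Theorem~\ref{th:classes}, and let $R$ be a region that can be reached from $R_0$ by crossing $d$ edges. Then, with respect to $R$,
\[
\EEE{k}(D)\geq\left(1-\frac{12d}{(k+3)(k+4)}\right)3\binom{k+4}{4}\qquad\text{for }1\leq k\leq(n-3)/2.
\]
In particular, the conjectured bound holds asymptotically when $d=o(k^2)$.
\end{corollary}

\begin{proof}
After the $d$ edges are erased, $R$ and $R_0$ lie in the same region. So a one-sided shelling of $D$ from $R_0$ is a one-sided shelling of the new drawing from $R$. Apply Theorem~\ref{th:main} and the identity $12\binom{k+4}{4}=(k+3)(k+4)\binom{k+2}{2}$.
\end{proof}

Finally, Theorem~\ref{th:main}, Lemma~\ref{lem:cycle}, and (\ref{e:crossings}) show that a good drawing with a one-sided shelling of length $\lfloor n/2\rfloor-3$ has at least $Z(n)$ crossings. An $s$-shelling is a one-sided shelling of length $s$, so this contains the crossing bound of~\cite{shellable} for good drawings. That conclusion is of course also a special case of~\cite{openai}.

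\section{Concluding remarks}\label{sec:cr}

The first bound of Theorem~\ref{th:main} is best possible. Take a Hill drawing, with a reference region bordering the uncrossed cycle on its larger circle. By~\cite{shellable}, $\EE{k}\geq3\binom{k+3}{3}$ for all $k\leq\lfloor n/2\rfloor-2$. The drawing has exactly $Z(n)$ crossings, so (\ref{e:crossings}) forces equality in all of these inequalities. Hence $\Delta_k=0$ for all $k\leq\lfloor n/2\rfloor-2$.

The third cumulation in Theorem~\ref{th:main} cannot be dropped. Draw $K_6$ with straight edges on the points
\[
a=(0,0),\quad b=(12,0),\quad c=(6,12),\quad x=(4,1),\quad y=(9,3),\quad z=(6,8).
\]
The crossing pairs are $\{ay,cx\}$, $\{ay,xz\}$, $\{az,cx\}$, and $\{bz,cy\}$. Let $R$ be the quadrilateral region bounded by $az$, $cx$, $ay$, and $xz$. The vertex $z$ lies on its boundary, and the uncrossed edges connect all six vertices. By Lemma~\ref{lem:links}, there is a one-sided shelling of length six from $R$. Identity (\ref{e:crossings}) gives $4E_0+E_1=19$, and the four edges around $R$ are $0$-edges. So $E_0=4$ and $E_1=3$. Thus $\EEE{1}=15$, while $\EE{1}=11<3\binom43$.

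We have not been able to remove the shelling hypothesis from Theorem~\ref{th:main}. By Theorem~\ref{th:all}, a counterexample to the conjecture with the smallest possible $k$ would have $k\geq2$ and no vertex on the boundary of its reference region. For such regions, the inequality of Theorem~\ref{th:all}(b) can fail. Draw $K_5$ on a regular pentagon, and join a sixth vertex $v$ to it from the outside without crossings. Let $R$ be the central region, which is bounded by the five diagonals. Then (\ref{e:crossings}) gives $4E_0+E_1=20$, so $E_0=5$ and $E_1=0$. Hence $\Delta_1(D)=0$, whereas $\Delta_0(D-v)=2$. A proof of the full conjecture by deleting vertices would therefore have to choose the vertex with care, or carry such a surplus through the induction.

\begin{thebibliography}{99}

\bibitem{bishellable}
B.~M. \'Abrego, O.~Aichholzer, S.~Fern\'andez-Merchant, D.~McQuillan, B.~Mohar, P.~Mutzel, P.~Ramos, R.~B. Richter, and B.~Vogtenhuber.
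Bishellable drawings of $K_n$.
{\em SIAM J. Discrete Math.} 32 (2018). arXiv:1510.00549.

\bibitem{2page}
B.~M. \'Abrego, O.~Aichholzer, S.~Fern\'andez-Merchant, P.~Ramos, and G.~Salazar.
The 2-page crossing number of $K_n$.
{\em Discrete Comput. Geom.} 49 (2013), 747--777.

\bibitem{shellable}
B.~M. \'Abrego, O.~Aichholzer, S.~Fern\'andez-Merchant, P.~Ramos, and G.~Salazar.
Shellable drawings and the cylindrical crossing number of $K_n$.
{\em Discrete Comput. Geom.} 52 (2014), 743--753. arXiv:1309.3665.

\bibitem{balko}
M.~Balko.
Proof of the Harary--Hill conjecture: an exposition.
arXiv:2610.34444, 2026.

\bibitem{BFK}
M.~Balko, R.~Fulek, and J.~Kyn\v{c}l.
Crossing numbers and combinatorial characterization of monotone drawings of $K_n$.
{\em Discrete Comput. Geom.} 53 (2015), 107--143. arXiv:1312.3679.

\bibitem{frankl}
P.~Frankl.
An extremal problem for two families of sets.
{\em European J. Combin.} 3 (1982), 125--127.

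\bibitem{HH}
F.~Harary and A.~Hill.
On the number of crossings in a complete graph.
{\em Proc. Edinburgh Math. Soc.} 13 (1963), 333--338.

\bibitem{kalai}
G.~Kalai.
Hyperconnectivity of graphs.
{\em Graphs Combin.} 1 (1985), 65--79.

\bibitem{seq}
P.~Mutzel and L.~Oettershagen.
The crossing number of seq-shellable drawings of complete graphs.
arXiv:1803.07515, 2018.

\bibitem{semipair}
P.~Mutzel and L.~Oettershagen.
The crossing number of semi-pair-shellable drawings of complete graphs.
arXiv:1805.06780, 2018.

\bibitem{openai}
OpenAI.
The crossing number of complete graphs.
Preprint, \url{github.com/openai/math}, 2026.

\bibitem{salazar}
G.~Salazar.
The proof of the Harary--Hill conjecture: a detailed exposition and an extension to rotation systems.
arXiv:2611.03515, 2026.

\bibitem{SS}
M.~Schaefer and D.~\v{S}tefankovi\v{c}.
Crossing numbers of complete graphs: the independent odd crossing number.
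arXiv:2611.21516, 2026.

\end{thebibliography}

\end{document}
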